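\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\epsilon}

\begin{document}
\title{The combinatorial types of interval wavelet sets of $L^2(\R)$ and $H^2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arcozzi, Behera and Madan divided the symmetric wavelet sets with $n$
intervals on the positive axis into $2^n(n-1)!$ families, and asked which
of these are non-empty. We give a construction which shows that the
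proportion of non-empty families tends to $1$, and an algorithm which
decides the question for every family. For the Hardy space $H^2(\R)$ we
determine explicitly, for every $n$, the combinatorial types of
$n$-interval wavelet sets. All types occur when $n$ is even. When $n$ is
odd there are obstructions, described exactly by one Rauzy class of
interval exchange transformations.
\end{abstract}

\begin{footnotesize}
\noindent{\bf Notation.}
An {\it $n$-interval set} is a union of $n$ pairwise disjoint, compact,
nondegenerate intervals. Tilings are understood up to null sets.
We write $\Z_n=\{1,\dots,n\}$ with addition modulo $n$. Congruences between
real numbers are modulo $1$.
\end{footnotesize}

\section{Introduction}

The subject of this article is the order in which the intervals of a wavelet
set can fit together. Our results address the classification problem of
Arcozzi, Behera and Madan~\cite{ABM}, for any number of intervals.

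A measurable set $K\subset\R$ is a {\it wavelet set} if the functions
$2^{j/2}\psi(2^jx-k)$, $j,k\in\Z$, form an orthonormal basis of $L^2(\R)$,
where $\widehat\psi=\chi_K$. The Fourier transform has kernel
$e^{-2\pi ix\xi}$. We shall only need the following characterization.

\begin{theorem}[\cite{HW}, \S7.2]
$K$ is a wavelet set if and only if
\begin{enumerate}
\item[{\rm (T)}] the sets $K+k$, $k\in\Z$, tile $\R$;
\item[{\rm (D)}] the sets $2^jK$, $j\in\Z$, tile $\R$.
\end{enumerate}
\end{theorem}

Let $K=-K$, and let $K^+=K\cap(0,\infty)$ be an $n$-interval set.
By \cite[\S3]{ABM}, condition (T) says that its intervals can be written as
\begin{equation}\label{data}
I_j=\e_j[a_{j-1},a_j]+m_j,\qquad 0=a_0<a_1<\dots<a_n=\tfrac12,
\end{equation}
with $\e_j=\pm1$ and $m_j\in\Z$. Condition (D) says that dyadic dilates of the
$I_j$, one for each $j$, tile an interval $[y,2y]$. This gives an $n$-cycle $\pi$,
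the {\it dilation order}: the left endpoint of $I_{\pi(j)}$ is a power of $2$
times the right endpoint of $I_j$. Let $\M_n(\e,\pi)$ be the family of
symmetric wavelet sets with given $\e$ and $\pi$. In \cite{ABM}, $\pi$ is
recorded by a permutation $\tau$ of $n-1$ letters, and the main problem of the
classification is to decide which families are non-empty.

The cases $n\le2$ were settled in \cite{HKLS}. The main construction of
\cite{ABM} yields one family for each $n$, the one with $\e=(1,\dots,1)$ and
$\pi(j)=j+1$. The same paper finds an uncountable family with $\e=(1,-1,1)$,
and an empty one for each $n\ge2$. Further examples, and uses of that
construction, are in \cite{DL,VD}. Ionascu \cite{Ion} encodes arbitrary wavelet
sets by maps of $[0,1)$. We know of no earlier result on which types occur for
general $n$.

We prove that $\M_n(\e,\pi)$ is infinite under a simple condition on a graph
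attached to $(\e,\pi)$ (Theorem~\ref{Tpivot}). This condition holds for a
proportion of the pairs that tends to $1$ (Theorem~\ref{Tmost}). We also prove
that emptiness can be decided by an algorithm for every pair
(Theorem~\ref{Tdecide}). We do not obtain a closed-form criterion that covers
all symmetric families. For the Hardy space we do obtain one.

\subsection*{Wavelet sets for the Hardy space $H^2(\R)$}

A set $K\subset(0,\infty)$ is an {\it $H^2$-wavelet set} if the system above is an
orthonormal basis of $H^2(\R)$. This happens if and only if its integer
translates tile $\R$ and its dyadic dilates tile $(0,\infty)$; see \cite{ABM}.
If $K$ is an $n$-interval set, we label its intervals $I_j=[p_j,q_j]$,
$j\in\Z_n$, so that $p_{j+1}\equiv q_j$. The labelling is unique up to rotation,
and the dilation order $\pi$ is defined as before. An $n$-cycle that arises in
this way is called {\it realizable}.

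The $H^2$-wavelet sets with $n\le2$ are listed in \cite{HKLS}, and those with
$n=3$ in \cite{ABM}. The latter paper also has a construction with $\pi(j)=j+1$.
Families with four and five intervals appear in \cite{Maj,ABM,Beh}. For $n\le3$
every cycle is realizable. Theorem~\ref{Thardy} determines the realizable cycles
for all $n$, and shows that the first exception occurs at $n=5$.

\medskip

Section~2 contains the construction of symmetric wavelet sets, and section~3
applies it to their classification. Section~4 treats $H^2(\R)$. In section~5 we
express the criterion of section~4 by numerical invariants and examine small $n$.

\section{A construction of symmetric wavelet sets of $L^2(\R)$}

We say that the end $m_j+\e_ja_i$ of $I_j$, where $i\in\{j-1,j\}$, lies {\it at the
vertex} $i$. The sign $\e_j$ determines which end is the left one. Let
$\Gamma=\Gamma(\e,\pi)$ be the graph on the vertices $0,\dots,n$ that has, for each
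$j$, an edge from the right end of $I_j$ to the left end of $I_{\pi(j)}$. Loops and
double edges are allowed. The vertices $0$ and $n$ have degree one, and the others
have degree two. Hence $\Gamma$ consists of a path from $n$ to $0$, the {\it main
path}, and possibly some cycles.

\begin{definition}
An index $b$, $2\le b\le n-1$, is a {\it pivot} of $(\e,\pi)$ if
\begin{enumerate}
\item[(P1)] $\e_b=1$;
\item[(P2)] when the two edges issuing from the ends of $I_b$ are deleted, the
vertices $b-1$ and $b$ lie in different components, neither of which contains
$0$ or $n$;
\item[(P3)] either $\e_1\ne\e_n$, or $b$ appears before $n$ in the sequence
$\pi^{\e_1}(1),\pi^{2\e_1}(1),\dots$
\end{enumerate}
\end{definition}

\begin{theorem}\label{Tpivot}
If $(\e,\pi)$ has a pivot $b$, then $\M_n(\e,\pi)$ is infinite. More precisely, let
$0<\bar a_1<\dots<\bar a_{n-1}<\frac12$ with $\bar a_b=2\bar a_{b-1}$. Then
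$\M_n(\e,\pi)$ contains sets for which $(a_1,\dots,a_{n-1})$ is arbitrarily close
to $(\bar a_1,\dots,\bar a_{n-1})$.
\end{theorem}

\begin{remark}
For the type constructed in \cite[\S2]{ABM}, every $b$ with $2\le b\le n-1$ is a
pivot. A pivot is not necessary: the non-empty family with $\e=(1,-1,1)$ has none.
\end{remark}

\begin{example}
Let $\e=(-1,1,-1)$ and $\pi=(1\,3\,2)$. Then $b=2$ is a pivot. The proof below, with
$d=1$, $\lambda=3$ and $M=2$, leads to
\[
I_1=\bigl[\tfrac{736}{255},3\bigr],\qquad
I_2=\bigl[\tfrac{29}{255},\tfrac{46}{255}\bigr],\qquad
I_3=\bigl[\tfrac32,\tfrac{464}{255}\bigr].
\]
The intervals $I_2$, $2^{-4}I_1$ and $2^{-3}I_3$ tile $[\frac{29}{255},\frac{58}{255}]$.
\end{example}

\begin{proof}[Proof of Theorem~{\rm\ref{Tpivot}}]
We shall take $I_b=[a_{b-1},a_b]$. The other intervals will lie far away, and their
dilates will fill the short gap between $a_b$ and $2a_{b-1}$.

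Put $j_k=\pi^k(b)$, and give the number $k$ to the edge from $I_{j_k}$ to
$I_{j_{k+1}}$. Edges $0$ and $n-1$ are those deleted in (P2). Call the others
{\it inner}. By (P2), all edges of the main path are inner.

\smallskip\noindent{\it Step 1: orienting the edges.}
Define $c\in\{1,\dots,n-1\}$ as follows. If $(\e_1,\e_n)=(1,-1)$, let $c=1$. If
$(\e_1,\e_n)=(-1,1)$, let $c=n-1$. If $\e_1=\e_n$, let $j_c=\pi^{-\e_1}(1)$. Orient
the inner edges away from $I_{j_c}$. Thus edge $k$ points to $I_{j_{k+1}}$ if
$k\ge c$, and to $I_{j_k}$ if $k<c$.

Then the edge at the vertex $0$ points to $0$. The edge at the vertex $n$ points to
$n$, unless it is the same edge. In the first two cases this holds because the ends
at $0$ and $n$ are both left ends, or both right ends. If $\e_1=\e_n=1$, then
$j_{c+1}=1$, and (P3) gives $n=j_k$ with $k\le c$, which is what is needed. The case
$\e_1=\e_n=-1$ is symmetric.

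\smallskip\noindent{\it Step 2: solving congruences.}
Suppose that an inner edge points from the end of $I_j$ at the vertex $i$ to the end
of $I_{j'}$ at the vertex $i'$. We associate with it the congruence
\begin{equation}\label{cong}
\e_{j'}a_{i'}\equiv2^{d}\e_ja_i ,
\end{equation}
where the integer $d\ge1$ depends on the edge. We claim that the exponents can be
chosen so that these congruences have a solution $a^*$ arbitrarily close to
$\bar a$, with $a_0^*=0$, $a_n^*=\frac12$ and $a_b^*=2a_{b-1}^*$.

The two components in (P2) are paths, with $b-1$ and $b$ as extremities. Join them by
an extra arrow from $b-1$ to $b$, carrying the congruence $a_b\equiv2a_{b-1}$. We
treat each component of the resulting graph separately.

Choose signs $s_i$ with $\e_{j'}s_{i'}=\e_js_i$ along each inner edge, and with
$s_b=s_{b-1}$. On a cycle this requires an even number of vertices with
$\e_i\ne\e_{i+1}$. These are the vertices that carry two right ends or two left ends.
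The two kinds are equally numerous, because every edge joins a right end to a left
end. So the signs exist.

Let $N$ be large. If the component is not a directed cycle, there are integers
$h_i\ge0$ that increase along the arrows and differ pairwise by at least $N$, except
that $h_b=h_{b-1}+1$. On the main path, Step~1 allows us to make $h_0$ the largest
and $h_n$ the second largest. Put $d=h_{i'}-h_i$ on each edge and take
\[
a_i^*\equiv s_i2^{h_i}\theta .
\]
This solves the congruences for every real $\theta$. For $i\notin\{0,b,n\}$,
prescribe the binary digits of $\theta$ in the places $h_i+1,\dots,h_i+N$ so that
$|a_i^*-\bar a_i|\le2^{-N}$. These blocks of places are disjoint. Put
$a_b^*=2a_{b-1}^*$. On the main path, let $\theta$ terminate with a digit $1$ in the
place $h_n+1$. Then $a_n^*\equiv\frac12$ and $a_0^*\equiv0$.

On a directed cycle with $r$ edges, take all $d=N$ and the heights
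$0,N,\dots,(r-1)N$. Choose the digits of $\theta$ in the same way, with period $rN$.
This proves the claim. We now fix the exponents and $a^*$.

\smallskip\noindent{\it Step 3: closing the gap.}
Put $a_{b-1}=a^*_{b-1}+s$ and $a_b=a^*_b+t$. Move the other vertices of the two paths
in (P2) by the multiples of $s$ or $t$ that preserve \eqref{cong}, and leave the
remaining vertices fixed. The parameters $s$ and $t$ are independent because the two
paths are different.

Let $m_{j_c}=M$ be an integer. Proceeding away from $c$, define the other $m_{j_k}$,
$1\le k\le n-1$, by
\[
m_{j'}+\e_{j'}a_{i'}=2^d(m_j+\e_ja_i).
\]
They are integers by \eqref{cong}. Let $\rho_k$ be the sum of the exponents between
the positions $c$ and $k$. The intervals $2^{-\rho_k}I_{j_k}$, $1\le k\le n-1$, are
consecutive. Their lengths do not depend on $M$. Hence their union is
$[M+F_0,M+F_1]$, where $F_0,F_1$ are affine functions of $(s,t)$ independent of $M$.

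Put $m_b=0$. Condition (D) holds, with dilation order $\pi$, provided that for some
integer $\lambda$
\[
a_b=2^{-\lambda}(M+F_0),\qquad 2a_{b-1}=2^{-\lambda}(M+F_1).
\]
Write $2^\lambda a_b^*=M+\vartheta$ with $0\le\vartheta<1$. The equations become
\[
t=2^{-\lambda}\bigl(F_0(s,t)-\vartheta\bigr),\qquad
2s=2^{-\lambda}\bigl(F_1(s,t)-\vartheta\bigr).
\]
For large $\lambda$ this linear system has a solution with $s,t=O(2^{-\lambda})$. The
$a_i$ then remain increasing, so (T) holds. All the $I_j$ lie in $(0,\infty)$, since
their dilates tile $[a_{b-1},2a_{b-1}]$.

Finally, two intervals can touch only if an edge joins two equal endpoints. The ratios
of the endpoints joined by the edges are the numbers $2^d$, $2^{\lambda+\rho_1}$ and
$2^{\lambda+\rho_{n-1}+1}$. None of them is $1$.
\end{proof}

\section{Classifying symmetric wavelet sets of $L^2(\R)$}

We first show that the construction covers almost every type.

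\begin{theorem}\label{Tmost}
Among the $2^n(n-1)!$ pairs $(\e,\pi)$, the proportion that have a pivot tends to $1$
as $n\to\infty$. In particular, the proportion of the families $\M_n(\e,\pi)$ that are
infinite tends to $1$.
\end{theorem}

\begin{proof}
Choose $(\e,\pi)$ uniformly at random. Equivalently, choose a uniform matching of the
$2n$ ends among those that link the intervals into a single ring, and choose one of
the two orientations of the ring. Fix $0<\delta<1$.

\smallskip\noindent{\it Step 1: the main path is rarely very long.}
Reveal the edges of the main path one by one, starting from the vertex $n$. Before
step $t<n$, the revealed edges link the intervals into $n-t+1$ chains. The current end
is then matched with one of the $2(n-t)$ free ends of the other chains, uniformly.

Call a step {\it blocked} if the end at the vertex $0$ belongs to the chain of the
current end. Call a chain {\it closed} if its two free ends lie at the same vertex. For
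$n\ge2$ the first step is not blocked, and initially no chain is closed. At any step,
at most one choice creates a closed chain. At an unblocked step, at most two choices
make the next step blocked. A blocked step is followed by another one only if it uses
up a closed chain. So the expected number of blocked steps with $t\le(1-\delta)n$ is at
most $3/(2\delta)$.

An unblocked step completes the path with probability $1/(2(n-t))$. The expected sum
of these probabilities, over the unblocked steps performed, is at most $1$. If $P_n$ is
the probability that the main path has more than $(1-\delta)n$ edges, then
\[
P_n\sum_{t\le(1-\delta)n}\frac1{2(n-t)}\le1+\frac3{4\delta^2n}.
\]
Hence $\limsup P_n\le2/\log(1/\delta)$.

\smallskip\noindent{\it Step 2: a shorter main path leaves room for a pivot.}
Start afresh, and let $m=\lfloor n^{1/3}\rfloor$. Reveal $\e_1$, the indices
$j_i=\pi^{i\e_1}(1)$ for $1\le i\le m$, and their signs. This reveals edges
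$w_1,\dots,w_m$, where $w_i$ and $w_{i+1}$ issue from the two ends of $I_{j_i}$. With
probability tending to $1$, the numbers $1,n,j_1,\dots,j_m$ differ pairwise by at least
$2$, and $\e_{j_i}=1$ for at least $m/5$ odd values $i<m$. Fix such an outcome. These
$j_i$ satisfy (P1) and (P3).

The edges $w_i$ are disjoint. Contract each of them to a vertex. There remain $N=n-1-m$
vertices with two free ends, besides $0$ and $n$. The unrevealed edges form a uniform
matching of $2N+2$ ends, conditioned on linking $N+1$ chains into one ring. The
conditioning event has probability
\[
\prod_{k=1}^N\frac{2k}{2k+1}\ge\frac1{N+1}.
\]

Drop the conditioning for a moment. The law of the matching is then invariant under
permuting the $N$ vertices, and under reversing any of them, that is, exchanging its two
free ends. Suppose that at least $\delta n/2$ of these vertices lie off the main path.
If $w_i$ and $w_{i+1}$ both do, then $j_i$ satisfies (P2), unless they lie on the same
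cycle in one particular relative direction. Reversing $w_i$ changes this direction.

Examine the disjoint pairs $(w_i,w_{i+1})$ in turn. By the invariance, for large $n$ each
pair yields (P2) with probability at least $\frac12(\delta/3)^2$, whatever happened to
the earlier pairs. Now restore the conditioning. The probability that the main path of
$\Gamma$ has at most $(1-\delta)n$ edges and there is no pivot is at most
\[
(N+1)(1-\delta^2/18)^{m/5},
\]
which tends to $0$. Combine this with Step~1 and let $\delta\to0$.
\end{proof}

There are nevertheless many empty families. Part (1) of the next proposition contains
the emptiness result of \cite[\S3]{ABM}.

\begin{proposition}
Let $n\ge2$ and let $\M_n(\e,\pi)$ be non-empty.
\begin{enumerate}
\item[{\rm(1)}] We have $\e_j=1$ for some $j\ge2$.
\item[{\rm(2)}] If $\Gamma$ is connected, the sequence $\e$ changes sign at least twice.
\end{enumerate}
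\end{proposition}

\begin{proof}
By (D), $\int_{K^+}dx/x=\log2$. If all $m_j\ge1$, this integral is at most
$\int_0^{1/2}dt/(1-t)=\log2$, with equality only for $K^+=[\frac12,1]$. So some $m_j=0$,
which forces $\e_j=1$ and $j\ge2$.

If $\Gamma$ is connected, every $a_i$ is a dyadic rational, because $a_n$ is. Let $v$ be
the $2$-adic valuation. Then $v(m_1)\ge0$, and $v(a_i)\le-2$ for $0<i<n$. The product of
the right endpoints is twice the product of the left endpoints. Hence
\[
\sum_{i=1}^{n-1}(\e_i-\e_{i+1})v(a_i)-\e_n-\e_1v(m_1)=1 .
\]
If there is no change of sign, then $\e=(1,\dots,1)$ by (1), and the left side is at most
$-1$. If there is exactly one, the left side has absolute value at least $3$.
\end{proof}

To decide the remaining cases we use a theorem of Dahmani and Guirardel \cite{DG}: there
is an algorithm that decides whether a finite system of equations and inequations, with
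rational constraints, has a solution in a given virtually free group.

\begin{theorem}\label{Tdecide}
There is an algorithm which, given $n$, $\e$ and $\pi$, decides whether $\M_n(\e,\pi)$
is empty.
\end{theorem}

\begin{proof}
For an infinite binary word $X$, let $[X]\in[0,1]$ be the number with expansion $0.X$.
A bar over a word exchanges the letters $0$ and $1$. Given finite words $U_1,\dots,U_n$
and infinite words $A_0,\dots,A_n$, put
\[
(L_j,R_j)=\begin{cases}(U_jA_{j-1},\,U_jA_j)&\text{if }\e_j=1,\\
(U_j\bar A_j,\,U_j\bar A_{j-1})&\text{if }\e_j=-1.\end{cases}
\]
If $[A_i]=a_i$, then $[L_j]$ and $[R_j]$ are the endpoints of $2^{-|U_j|}I_j$, where $I_j$
is as in \eqref{data} and $U_j$ spells the integer part of its interior points. Every
dyadic dilate $2^{-\lambda}I_j\subset[0,1]$ with $\lambda\ge0$ has this form. Therefore
$\M_n(\e,\pi)$ is non-empty if and only if there are words such that
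\begin{enumerate}
\item[(a)] $A_0=0^\infty$, $A_n=10^\infty$, and $[A_{i-1}]<[A_i]$ for all $i$;
\item[(b)] $[R_j]=[L_{\pi(j)}]$ for $j<n$, and $[0R_n]=[L_{\pi(n)}]$;
\item[(c)] if the edge from $I_j$ to $I_{\pi(j)}$ is a loop, then $U_j\ne U_{\pi(j)}$
when $j<n$, and $0U_n\ne U_{\pi(n)}$ when $j=n$.
\end{enumerate}
Here (a) and (b) express (T) and (D), and (c) says that no two intervals touch.

Now $[X]=[Y]$ means that $X=Y$ or $\{X,Y\}=\{W01^\infty,W10^\infty\}$ for a finite word
$W$. Also $[X]<[Y]$ means that $X=W0X'$ and $Y=W1Y'$, where $X'$ contains a $0$ or $Y'$
contains a $1$. The word $0^\infty$ is the only solution of $Z=0Z$. So (a) and (b) amount
to a finite disjunction of systems of equations $uX=vY$. In these, $X$ and $Y$ are
infinite unknowns, and $u$ and $v$ are products of letters and finite unknowns. Any
unknown may carry a bar.

We eliminate the infinite unknowns. The equation $uX=vY$ holds if and only if, for some
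finite $W$, either $v=uW$ and $X=WY$, or $u=vW$ and $Y=WX$. Branch on these alternatives.
If $X$ and $Y$ come from different unknowns, substitute for one of them.

Eventually every equation that contains an infinite unknown reads $X=WX$ or $X=W\bar X$.
Branch on whether $W$ is empty. If it is, the equation is trivial or impossible. If it is
not, the equation says that $X=W^\infty$ or $X=(W\bar W)^\infty$, respectively. For
non-empty words $V_1,\dots,V_r$, the conditions $X=V_1^\infty=\dots=V_r^\infty$ can be met
if and only if the $V_i$ commute pairwise.

We are left with finitely many systems of equations and inequations in finite words and
their barred versions. Regard words as elements of the rational subset $\{0,1\}^*$ of the
free group $F$ on two letters. In the virtually free group $F\rtimes\Z/2\Z$, barring is
conjugation by the generator of $\Z/2\Z$. So the theorem of \cite{DG} applies.
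\end{proof}

\section{Interval wavelet sets of $H^2(\R)$}

We recall some facts about interval exchange transformations \cite{Kea,Rau,Via}. Such a
map $T$ cuts $[0,L)$ into $n$ half-open intervals and rearranges them by translations. Its
{\it permutation} is a table whose top row lists the intervals and whose bottom row lists
their images. Tables that differ by a renaming of the letters are identified. A permutation
is {\it irreducible} if no proper initial segments of its two rows contain the same letters.

Suppose that the permutation is irreducible and the lengths are rationally independent. By
Keane's theorem, $T$ is minimal, and no positive iterate of $T$ sends a nonzero left endpoint
of one of the $n$ intervals to a nonzero left endpoint. {\it Rauzy induction} replaces $T$ by
its first return map to $[0,L')$, where $L'$ is the largest left endpoint in either row. It
can be repeated indefinitely, and the domains shrink to $0$.

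The permutations reachable by Rauzy steps form the {\it Rauzy class}, which is a finite
strongly connected directed graph. Every path in it, with any prescribed final lengths, is
the induction of some initial map. The itineraries of points before their return to the final
domain depend only on the path.

For an $n$-cycle $\pi$ on $\Z_n$, put
\[
\varphi(j)=\pi(j)-1 .
\]
If $\varphi$ is also an $n$-cycle, then $n$ is odd, since $\varphi$ is an even permutation.
In this case we define, for $b\in\Z_n$,
\[
Q_b(\pi)=\begin{pmatrix}
b-2&\varphi(b-2)&\cdots&\varphi^{n-1}(b-2)\\
b&\pi(b)&\cdots&\pi^{n-1}(b)\end{pmatrix}.
\]
For odd $n\ge3$ we also define a permutation of the $n$ letters $0,2,3,\dots,n$:
\[
Q^*=\begin{pmatrix}0,\,2,\,3,\,\dots,\,n\\
3,\,5,\,\dots,\,n,\ \ 2,\,4,\,\dots,\,n-1,\ \ 0\end{pmatrix}.
\]

\begin{theorem}\label{Thardy}
Let $n\ge2$ and let $\pi$ be an $n$-cycle on $\Z_n$.
\begin{enumerate}
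\item[{\rm(1)}] If $\varphi$ is not an $n$-cycle, then $\pi$ is realized by infinitely many
$H^2$-wavelet sets.
\item[{\rm(2)}] If $\varphi$ is an $n$-cycle, then $\pi$ is realizable if and only if
$Q_b(\pi)$ belongs to the Rauzy class of $Q^*$ for some $b\in\Z_n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part {\rm(1)}]
We look for $I_j=[a_{j-1},a_j]+m_j$ with $a_{j+n}=a_j+1$. The graph $\Gamma$ now has vertex set
$\Z_n$, and its components are the cycles of $\varphi$. Choose $b$ so that $b-1$ and $b$ lie on
different cycles. Choose
\[
0<\bar a_{b-1}<\bar a_b=2\bar a_{b-1}<\dots<\bar a_{b-1+n}=\bar a_{b-1}+1 .
\]
There is no main path. Steps 2 and 3 of the proof of Theorem~\ref{Tpivot} therefore apply
unchanged, with all $\e_j=1$ and any $c$.
\end{proof}

For part (2) we need some notation and a lemma. Let $T$ be an exchange of $[0,L)$ with
permutation $Q^*$. Call its intervals $[0,w),J_2,\dots,J_n$, and their right endpoints
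$A_1=w,A_2,\dots,A_n=L$. Put $J_1=(-\infty,w)$. Define a bijection $S$ of $\R$ by $S=T$ on
$[w,L)$ and $S(x)=x-w$ elsewhere. Let
\[
x_{j,k}=S^k(A_j),\qquad G_j=x_{j,1}\qquad(j\in\Z_n,\ k\in\Z).
\]
The form of $Q^*$ gives $G_2=0$, $G_n=L-w$, and
\begin{equation}\label{images}
S(J_1)=(-\infty,G_2),\qquad S(J_i)=[G_{i-1},G_{i+1})\quad(2\le i\le n).
\end{equation}

\begin{lemma}\label{Lreturn}
Suppose that the lengths of $T$ are rationally independent. Then the points $x_{j,k}$ are
distinct, they tend to $\mp\infty$ as $k\to\pm\infty$, and each of the $n$ orbits has exactly
one point in $[0,w)$. Let $\pi$ be the cyclic order of these $n$ points. Then $\varphi$ is an
$n$-cycle, and the first return map of $T$ to $[0,w)$ has permutation $Q_2(\pi)$.
\end{lemma}

\begin{proof}
By minimality, every $S$-orbit comes from $+\infty$, meets each of $[L-w,L)$ and $[0,w)$ once,
and goes to $-\infty$. Suppose that $S^m(A_i)=A_j$ with $m\ge1$. Then $j<n$. If $i<n$, we get
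$T^m(A_i)=A_j$. If $i=n$, we get $T^{m+1}(A_2)=A_j$, because $T^2(A_2)=G_n$. Both contradict
Keane's theorem, so the points are distinct.

These points cut $\R$ into half-open tiles. Give the name $(j,k)$, and the label $j$, to the
tile that begins at $x_{j,k}$. Then $S$ translates $(j,k)$ onto $(j,k+1)$. Suppose that $(j,k)$
is followed by $(i,k')$. If $k'\ne0$, then $(j,k+1)$ is followed by $(i,k'+1)$. If $k'=0$, it is
followed by $(i+1,1)$, by \eqref{images}. So as $k$ increases, the label of the following tile
changes exactly once, and it increases by $1$. For large $k$ this label is $\pi(j)$. Hence for
very negative $k$ it is $\varphi(j)$.

On $[L-w,\infty)$ the tiling has period $w$, and each label occurs once in a period. So
$\varphi$ is an $n$-cycle, and the tiles of $[L-w,L)$ have labels $n,\varphi(n),\dots$ Those of
$[0,w)$ have labels $2,\pi(2),\dots$ The return map translates $[0,w)$ onto $[L-w,L)$, and then
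takes each tile to the tile of $[0,w)$ with the same label.
\end{proof}

Since $\varphi(j)\ne\pi(j)$ for all $j$, no two intervals of an exchange with permutation
$Q_b(\pi)$ can be merged. The permutation is therefore determined by the map. Conversely,
$Q_b(\pi)$ determines $\pi$ up to a rotation of the labels, because $\pi\varphi^{-1}$ is the
map $j\mapsto j+1$.

\begin{proof}[Proof of necessity in part {\rm(2)}]
Let $K$ realize $\pi$. Write $\ell_j=q_j-p_j$ and $p_{\pi(j)}=2^{r_j}q_j$. Then $\sum\ell_j=1$.
Also $\sum r_j=-1$, because $\prod q_j/p_j=2$. Define a bijection of $\Z_n\times\Z$ by
\[
\Phi(j,k)=\begin{cases}(\pi(j),k+r_j)&\text{if }k+r_j\ge1,\\
(\varphi(j),k+r_j)&\text{if }k+r_j\le0.\end{cases}
\]
Give $(j,k)$ the weight $2^{-k}\ell_j$ if $k\ge1$, and the weight $0$ otherwise. The total
weight is $1$. (The weights are the lengths of the pieces counted by the wavelet dimension
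function; compare \cite{BRS}.) Put $\xi(j,k)=2^{-k}q_j$. Since
$p_{\pi(j)}\equiv q_{\varphi(j)}$, we have for every $z\in\Z_n\times\Z$
\begin{equation}\label{weight}
\xi(\Phi z)\equiv\xi(z)+\text{weight}(\Phi z).
\end{equation}

We claim that $\Phi$ has only one orbit. When $|k|$ is large, $\Phi^n(j,k)=(j,k-1)$, because
both $\pi$ and $\varphi$ are $n$-cycles. So a single orbit, running from $k=+\infty$ to
$k=-\infty$, contains all but finitely many points. Any other orbit is periodic. Its total
weight is less than $1$, and it is an integer by \eqref{weight}, so it is $0$. Such an orbit
stays in $k\le0$, where $n$ steps lower $k$ by one. This is impossible, and the claim follows.

Order $\Z_n\times\Z$ along this orbit. By \eqref{weight}, $\xi(z)$ is congruent to the total
weight up to and including $z$. This total is nondecreasing and lies in $(0,1]$. The numbers
$\xi(j,0)=q_j$ are distinct modulo $1$, and they are arranged around the circle in the order
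of their labels. After a rotation of the labels, the points $(1,0),\dots,(n,0)$ therefore
occur in this order.

Choose rationally independent $t_1,\dots,t_n>0$, with sum $w$. Lay out half-open tiles along
$\R$ in the order of the orbit, giving the tile $(j,k)$ the length $t_j$. Let $S$ translate
$(j,k)$ onto $(j,k+1)$. Let $A_i$ and $G_i$ be the left endpoints of $(i,0)$ and $(i,1)$. By the
definition of $\Phi$, the map $S$ is continuous except at $A_1<\dots<A_n$. Its value at $A_i$ is
$G_i$, and its left limit there is $G_{i+1}$.

Hence \eqref{images} holds with $J_1=(-\infty,A_1)$ and $J_i=[A_{i-1},A_i)$. As $n$ is odd, the
images appear in the order $1,3,\dots,n,2,4,\dots,n-1$. Outside $[A_1,A_n)$, the map $S$ is the
translation by $-w$. Place the origin at $G_2$. Then $S$ is the map associated with an exchange
$T$ whose permutation is $Q^*$. The $t_j$ lie in the group generated by the $n$ lengths of $T$,
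so these lengths are rationally independent. By Lemma~\ref{Lreturn}, the first return map to
$[0,w)$ has permutation $Q_2(\pi)$.

Apply Rauzy induction to $T$. The point $w$ remains a left endpoint in the top row until it
becomes the right endpoint of the domain. This must happen, since the domains shrink to $0$.
So $Q_2(\pi)$ is in the Rauzy class of $Q^*$.
\end{proof}

\begin{proof}[Proof of sufficiency in part {\rm(2)}]
Suppose that $Q=Q_b(\pi)$ is in the Rauzy class of $Q^*$.

\smallskip\noindent{\it Step 1: choosing the exchange.}
We construct $T$ as in Lemma~\ref{Lreturn}, so that its return map has permutation $Q$ and the
forward $S$-orbit of $G_1$ meets every $J_i$. The Rauzy step from $Q^*$ in which the interval $n$
is longer than the interval $0$ leads to
\[
Q'=\begin{pmatrix}0,\,2,\,3,\,\dots,\,n\\
3,\,5,\,\dots,\,n,\ \ 0,\ \ 2,\,4,\,\dots,\,n-1\end{pmatrix}.
\]
Follow the induction of a minimal exchange with permutation $Q'$ until every point of the induced
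domain visits all $n$ intervals before returning. Continue this path, for at least one more step,
to $Q$. Choose rationally independent final lengths, with sum $w$.

We obtain an exchange $U$ with permutation $Q'$ and lengths $y_0,y_2,\dots,y_n$. Its return map to
$[0,w)$ has permutation $Q$. It also has an intermediate induced domain $I\supset[0,w]$, every point
of which visits all $n$ intervals before returning to $I$. Since $U$ preserves measure, $|I|\le y_0$,
and so $w<y_0$.

The letters $0$ and $2$ are adjacent in both rows of $Q'$. We may therefore move the point that
separates them from $y_0$ to $w$ without changing the map $U$. Let $T$ have permutation $Q^*$ and
lengths
\[
x_0=w,\qquad x_2=y_0+y_2-w,\qquad x_i=y_i\ \ (2<i<n),\qquad x_n=y_n+w .
\]
One Rauzy step turns $T$ into the map $U$. So $T$ and $U$ have the same return map to $[0,w)$. The
lengths of this return map lie in the group generated by the $x_i$, so the $x_i$ are rationally
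independent.

For $i\ge2$, the original interval $i$ of $U$ is contained in $J_i$. Since $w\in I$, the orbit of
$G_1=T(w)$ meets $J_2,\dots,J_n$ before it enters $[0,w)$. Thus $T$ has the required properties. By
Lemma~\ref{Lreturn} and the remark after it, the cyclic order defined by $T$ is $\pi$, up to a
rotation of the labels.

\smallskip\noindent{\it Step 2: from the exchange to a wavelet set.}
We blow up the points $x_{j,k}$, $k\ge1$, into intervals, as in Denjoy's construction. Put
\[
M_{ij}=\sum_{k\ge1,\ x_{j,k}\in J_i}2^{-k}\qquad(1\le i,j\le n).
\]
Each column of $M$ has sum $1$. The first row and the first column are positive, so $M$ is
irreducible. By the Perron--Frobenius theorem there is a positive vector $\ell$ with $M\ell=\ell$
and $\sum\ell_j=1$.

Let $\mu$ be the probability measure with mass $2^{-k}\ell_j$ at $x_{j,k}$, $k\ge1$. Then
$\mu(J_i)=\ell_i$. Put $a_i=\ell_1+\dots+\ell_i$ and
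\[
E_{j,k}=\bigl[\mu(-\infty,x_{j,k}),\ \mu(-\infty,x_{j,k}]\bigr].
\]
Let $B_i$ be the image under $S$ of the set of atoms in $J_i$. By \eqref{images}, the atoms are
arranged from left to right in the $2n$ blocks
\[
B_1,\,G_2,\,B_3,\,\dots,\,G_{n-1},\,B_n,\quad G_1,\,B_2,\,G_3,\,\dots,\,B_{n-1},\,G_n .
\]
Both $B_i$ and $G_i$ have mass $\ell_i/2$. The two blocks with index $i$ therefore correspond to the
intervals $\frac12[a_{i-1},a_i]$ and $\frac12([a_{i-1},a_i]+1)$. It follows that $2E_{j,1}$ is an
integer translate of $[a_{j-1},a_j]$. Likewise $2E_{j,k+1}$ is an integer translate of $E_{j,k}$, and
it equals $E_{j,k}$ when $x_{j,k}\in J_1$.

Thus $I_j=2^kE_{j,k}$ is independent of $k$ once $x_{j,k}\in J_1$, and it is an integer translate of
$[a_{j-1},a_j]$. So the integer translates of $K=\bigcup I_j$ tile $\R$. The $n$ intervals $E_{j,k}$
with $x_{j,k}\in[0,w)$ are dyadic dilates of the $I_j$. They tile $[a_1/2,a_1]$ in the cyclic order
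$\pi$. Hence $K$ is an $H^2$-wavelet set with dilation order $\pi$.

If two of the $I_j$ touched, we would have $\pi(j)=j+1$ for some $j$. Then $\varphi(j)=j$, which is
impossible.
\end{proof}

\section{Applications}

\subsection{The criterion in terms of invariants}

An irreducible permutation determines a connected component of a stratum of translation surfaces.
Boissy \cite{Boi} proved that two such permutations are in the same Rauzy class if and only if they
give the same component and the same degree of singularity at the left endpoint. By Kontsevich and
Zorich \cite{KZ}, the stratum $\mathcal H(2g-2)$, with or without a marked point, is connected for
$g\le2$. For $g\ge3$ its components are distinguished by hyperellipticity and by the parity of the
spin structure. The parity is odd exactly when $|U|+\operatorname{inv}(U)$ is odd for more than half
of the sets $U$ of letters \cite{Zor,Del}. Here $\operatorname{inv}(U)$ counts the pairs in $U$ that
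appear in opposite orders in the two rows.

\begin{corollary}\label{Cinv}
Suppose that $\varphi$ is an $n$-cycle. For $n=3$ or $5$, the cycle $\pi$ is realizable if and only
if some $Q_b(\pi)$ is irreducible. For $n\ge7$, it is realizable if and only if some $Q_b(\pi)$ is
irreducible, is not hyperelliptic, and has odd spin parity.
\end{corollary}

\begin{proof}
Let $Q_b(\pi)$ be irreducible, and consider the polygon of a suspension. Write $A_j$ and $G_j$ for
the top and bottom vertices at the left of the letter $j$. Gluing the sides identifies $A_j$ with
$G_j$ and with $G_{j+1}$. This cycle of identifications is cut at $A_{b-2}$ and $G_b$, where the two
rows begin and end. One class consists of the right endpoint, $G_{b-1}$ and $A_{b-1}$, and it is a
regular point. All the other vertices form one class. So the stratum is $\mathcal H(n-3,0)$, with
degree $n-3$ at the left endpoint. The same holds for $Q^*$, since its class contains such a
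permutation by the proof of Theorem~\ref{Thardy}.

It remains to identify the component of $Q^*$. Merging the letters $0$ and $2$ in $Q'$ forgets the
marked point, and gives
\[
P=\begin{pmatrix}2,\,3,\,\dots,\,n\\ 3,\,5,\,\dots,\,n,\ \ 2,\,4,\,\dots,\,n-1\end{pmatrix}.
\]
Let $x$ be the indicator vector of $U$, and put $z_i=x_2+x_4+\dots+x_i$ for even $i$. Modulo $2$,
\[
|U|+\operatorname{inv}(U)=z_{n-1}+\sum_{i\ \rm odd}x_i(1+z_{i-1}).
\]
For fixed $z$ this takes both values equally often, unless all $z_i=1$, in which case it equals $1$.
So the parity is odd.

Rauzy steps transform $P$ into
\[
\begin{pmatrix}2,\,4,\,5,\,\dots,\,n,\,3\\ 3,\,5,\,\dots,\,n,\ \ 4,\,6,\,\dots,\,n-1,\ \ 2\end{pmatrix},
\]
in which the first and last letters are exchanged. The only permutation with this property in the
hyperelliptic class is the one that reverses the order \cite{Rau,Del}. For $n\ge7$ the displayed
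permutation does not reverse the order, so $P$ is not hyperelliptic.
\end{proof}

\subsection{Types that do not occur}

\begin{corollary}
\begin{enumerate}
\item[{\rm(1)}] If $n$ is even, every $n$-cycle is realizable.
\item[{\rm(2)}] If $n\ge5$ is odd, the cycle $\pi(j)=j+\frac{n+1}2$ is not realizable.
\item[{\rm(3)}] For $n\le6$, the only cycle that is not realizable is $(1\,4\,2\,5\,3)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{Thardy}, since $\varphi$ cannot be an $n$-cycle when $n$ is even.

In part (2) we have $\varphi=\pi^{-1}$ and $b-2=\pi^{n-4}(b)$. So both rows of $Q_b(\pi)$ begin with
the letters $b,\pi(b),\dots,\pi^{n-4}(b)$, in opposite orders. Every $Q_b(\pi)$ is therefore reducible.

For part (3), the case $n=1$ is realized by $[1,2]$. For $n=3$, the only $\pi$ with $\varphi$ a
$3$-cycle is $j\mapsto j+2$. For $n=5$ there are eight such $\pi$: the maps $j\mapsto j+2$,
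$j\mapsto j+3$, $j\mapsto j+4$, and the five rotations of $(1\,3\,2\,5\,4)$. The map $j\mapsto j+3$ is
the cycle of part (2). For $j\mapsto j+2$, $j\mapsto j+4$ and $(1\,3\,2\,5\,4)$, the first letter of one
row of $Q_1(\pi)$ is the last letter of the other. So $Q_1(\pi)$ is irreducible, and
Corollary~\ref{Cinv} applies.
\end{proof}

\end{document}
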